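\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\md{\mathcal{D}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fF{\mathfrak{F}}
\newcommand\mm{\mathbf{m}}
\newcommand\rr{\mathbf{r}}
\newcommand\DD{\mathbf{\Delta}}
\newcommand\bS{\mathbf{S}}
\newcommand\bG{\mathbf{G}}
\newcommand\bC{\mathbf{C}}
\newcommand\ho{\mathbin{\hat\otimes}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Map{\operatorname{Map}}
\newcommand\gr{\operatorname{gr}}
\newcommand\pr{\mathrm{pr}}
\newcommand\id{\mathrm{id}}
\newcommand\pH{{}^pH}

\begin{document}

\title[Green formula and antipode functor]{Ringel-Hall algebras beyond Grothendieck groups: Green formula over a finite field and the antipode functor}
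\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20 (primary), 17B37, 14F20 (secondary).}
\keywords{Hall algebra, Green formula, Weil complex, antipode, derived equivalence.}

\begin{abstract}
We prove that the categorified Green formula for a quiver holds over the finite field itself, as a natural isomorphism on all pure perverse sheaves. The earlier proofs give an isomorphism over the algebraic closure. The statement is false for general pure complexes and for general mixed perverse sheaves. We also lift the antipode of the Ringel-Hall algebra to an autoequivalence of the whole equivariant derived category, and prove its Hopf identities on the level of functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver and $k=\mathbb F_q$. Ringel (\cite{Ringel}) showed that, in Dynkin type, counting subrepresentations over $k$ produces the positive part of a quantum group. For any $Q$, Green (\cite{Green}) found a comultiplication on the resulting Ringel-Hall algebra. Its compatibility with the multiplication is the Green formula. The antipode is due to Xiao (\cite{Xiao}). On the geometric side, Lusztig (\cite{Lu1,Lu2}) realized the multiplication and comultiplication of the quantum group by an induction functor $\mm$ and a restriction functor $\DD$.

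Xiao, Xu and Zhao (\cite{XXZ}) applied these functors to all mixed Weil complexes in order to reach the whole Ringel-Hall algebra. Their main result (\cite[Theorem 4.8]{XXZ}) is the formula
\begin{equation}\label{green}
\DD_{u,v}\mm_{\alpha,\beta}(K)\cong\bigoplus_{\lambda\in\mathcal N}\mm_\lambda\DD_\lambda(K)[2\langle\alpha',\beta''\rangle](\langle\alpha',\beta''\rangle)
\end{equation}
for an external product $K$ of two simple perverse sheaves. The notation is recalled in Section 2. They also defined an antipode and proved the Hopf identities in the Grothendieck group (\cite[Theorem 4.18]{XXZ}). Fang, Lan and Xiao (\cite{FLX}) then proved \eqref{green} for semisimple complexes without using trace functions. This was extended to quivers with automorphism in \cite{FLW} and to iterated functors in \cite{SX}. Recently Bu and Hennecart (\cite{BH}) constructed, on a large class of smooth stacks, a Mackey filtration of the left side whose graded pieces form the right side. They also proved a splitting theorem, which they apply to Lusztig's category over $\mathbb C$. For reductive Lie algebras the filtration and its splitting were studied by Gunningham (\cite{Gun}).

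The proofs in \cite{XXZ} and \cite{FLX} use the semisimplicity of the two sides of \eqref{green}, which is known only over $\bar k$. They give an isomorphism over $\bar k$ and an equality of classes over $k$, but not an isomorphism of Weil complexes. Semisimplicity over $k$ is out of reach: it would imply the conjecture that Frobenius acts semisimply on the cohomology of smooth projective varieties (Remark \ref{conj}). Our first main result avoids this obstacle.
\begin{quote}
\emph{For every pure perverse sheaf $K$, the isomorphism \eqref{green} exists over $k$, and it is natural in $K$} (Theorem \ref{main1}).
\end{quote}
This is not a formal consequence of the Mackey filtration and purity, since \eqref{green} fails over $k$ for some pure complexes (Example \ref{ex1}). We deduce it from a splitting criterion for arbitrary complexes which involves no weights (Theorem \ref{criterion}), and from a decomposition theorem over $k$ for the restriction functor (Proposition \ref{decomp}).

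The antipode functor of \cite{XXZ} is a direct sum of shifted compositions of restriction and induction, and its terms cancel only in the Grothendieck group. We replace the direct sum by a total complex $\bS$ and obtain our second main result.
\begin{quote}
\emph{The functor $\bS$ is an autoequivalence of the whole equivariant derived category. It reverses induction and restriction up to natural isomorphism and an explicit twist, and the antipode axiom holds as a filtration of functors} (Theorem \ref{main2}).
\end{quote}
No purity or semisimplicity is assumed here. The model is the theorem of Cabanes and Rickard (\cite{CR}) that Alvis-Curtis duality is a derived equivalence. The cancellation along the Coxeter complex and the reduction to cuspidal objects come from that theory; see also \cite{Aubert}. Geometric versions exist for character sheaves (\cite{YD}) and for $\mathrm{Bun}_G$ (\cite{Chen}). The functor $\bS$ is also analogous to the higher cotwists of Dyckerhoff and Wedrich (\cite{DW}). They prove invertibility for singular Soergel bimodules, which correspond to one vertex and no arrows. Perverse schobers on more general stacks are predicted in \cite{BH}.

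Section 2 collects the known properties of induction and restriction that we need. Section 3 decomposes the restriction of a pure perverse sheaf. Section 4 proves the Green formula over $k$ and gives two counterexamples. Section 5 constructs the antipode functor and depends only on Section 2. Section 6 returns to Hall algebras and the canonical basis.

\section{A review of the induction and restriction functors}

All stacks are over $k$. Fix a prime $l\nmid q$ and an isomorphism $\iota:\Lambda=\overline{\mathbb Q}_l\to\mathbb C$. Pure means $\iota$-pure (\cite{KW}). Let $\md(\mathfrak X)=D^b_c(\mathfrak X,\Lambda)$, with its stable $\infty$-categorical enhancement (\cite{LZ}). Objects and morphisms of $\md(\mathfrak X)$ give Weil complexes and morphisms of Weil complexes on $\mathfrak X_{\bar k}$. We write $K\{d\}=K[2d](d)$, where $d$ may be a locally constant function. For $Z$ locally closed, $\Lambda_Z$ is the constant sheaf on $Z$ extended by zero.

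An \emph{affine fibration} will mean a disjoint union of maps $f:[E/H]\to[E'/H']$, each induced by a surjection $H\to H'$ with split unipotent kernel and an equivariant linear surjection $E\to E'$. If $d$ is the relative dimension, then $f_!f^*\cong\id\{-d\}$. The functor $f^*$ is fully faithful, with left adjoint $f_\sharp=f_!\{d\}$.

Let $Q=(Q_0,Q_1,s,t)$; loops are allowed. For $\alpha,\beta\in\mathbb NQ_0$ put $|\alpha|=\sum_i\alpha_i$ and
$$\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{h\in Q_1}\alpha_{s(h)}\beta_{t(h)}.$$
The stack of representations of dimension vector $\alpha$ is $\fM_\alpha=[\mathbb E_\alpha/G_\alpha]$, where $\mathbb E_\alpha=\bigoplus_h\Hom(k^{\alpha_{s(h)}},k^{\alpha_{t(h)}})$ and $G_\alpha=\prod_iGL_{\alpha_i}$. Let $\fF_{\alpha,\beta}$ classify pairs of representations $W\subset V$ of dimension vectors $\beta$ and $\alpha+\beta$. Consider
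$$\fM_\alpha\times\fM_\beta\xleftarrow{\ \kappa\ }\fF_{\alpha,\beta}\xrightarrow{\ p\ }\fM_{\alpha+\beta},\qquad \kappa(W\subset V)=(V/W,W).$$
The map $p$ is projective and $\kappa$ is an affine fibration of dimension $-\langle\alpha,\beta\rangle$. Set
$$\mm_{\alpha,\beta}=p_*\kappa^*,\qquad \DD_{\alpha,\beta}=\kappa_!p^*,\qquad \rr_{\alpha,\beta}=\kappa_\sharp p^*=\DD_{\alpha,\beta}\{-\langle\alpha,\beta\rangle\},$$
and $K_1*K_2=\mm_{\alpha,\beta}(K_1\boxtimes K_2)$. Then $\rr_{\alpha,\beta}$ is left adjoint to $\mm_{\alpha,\beta}$. On trace functions, $\mm$ and $\DD$ give the untwisted multiplication $\underline m$ and comultiplication $\delta$ of the Ringel-Hall algebra.

We shall use the following coordinates. Let $E=\mathbb E_{\alpha+\beta}$, $G=G_{\alpha+\beta}$ and $M=G_\alpha\times G_\beta$. For $\beta\ne0$, let $T=\{(1,z)\mid z\in\mathbb G_m\}\subset M$ be the scalars in the second factor. Then $E=E^-\oplus E^0\oplus E^+$, with $T$-weights $-1,0,1$. Put $F^\pm=E^0\oplus E^\pm$, and let $P^\pm$ be the two parabolic subgroups defined by $T$. We have
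$$\fM_\alpha\times\fM_\beta=[E^0/M],\qquad\fF_{\alpha,\beta}=[F^+/P^+],\qquad\fF_{\beta,\alpha}=[F^-/P^-].$$
The map $[F^\pm/M]\to[F^\pm/P^\pm]$ is a bundle of affine spaces. Hence
\begin{equation}\label{lusztig}
\DD_{\alpha,\beta}K\cong\pr_!\bigl(K|_{[F^+/M]}\bigr)\{\textstyle\sum_i\alpha_i\beta_i\},\qquad \pr:F^+\to E^0,
\end{equation}
which is Lusztig's restriction functor up to shift and twist.

The next lemma is the geometric form of Green's counting argument; compare \cite{Lu1,FLX,BH}. Let $Z$ classify a representation $V$ with a subrepresentation $U$ and a flag of subrepresentations $0=V_0\subset\dots\subset V_r=V$, such that $\gr_jU$ and $\gr_j(V/U)$ have given dimension vectors $\mu_j$ and $\nu_j$. It maps to three stacks:
\begin{itemize}
\item $A$ classifies the $r$ pairs $\gr_jU\subset\gr_jV$;
\item $B$ classifies $U$ and $V/U$ with their flags;
\item $C$ classifies the $2r$ representations $\gr_jU$, $\gr_j(V/U)$.
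\end{itemize}

\begin{lemma}\label{square}
The map $Z\to A\times_CB$ is an affine fibration of dimension $d=-\sum_{i<j}\langle\nu_j,\mu_i\rangle$. Consequently
$$(Z\to B)_!(Z\to A)^*\cong(B\to C)^*(A\to C)_!\{-d\},$$
and the same holds with $A$ and $B$ exchanged.
\end{lemma}
\begin{proof}
Take the graded vector space $\bigoplus_j(k^{\mu_j}\oplus k^{\nu_j})$ with its evident subspace and flag. Then $Z$ is the quotient of a space of block matrices by a group of block matrices. In both, the allowed blocks are $\mu_j\to\mu_i$, $\nu_j\to\nu_i$ and $\nu_j\to\mu_i$ for $i\le j$. The stack $A$ keeps the blocks with $i=j$, the stack $B$ keeps the first two kinds, and $C$ keeps those common to both. So $A\times_CB$ is obtained by forgetting the blocks $\nu_j\to\mu_i$ with $i<j$. This proves the first claim. The second follows by base change.
\end{proof}

Let $\alpha+\beta=u+v$. Let $\mathcal N$ be the set of $\lambda=(\alpha',\alpha'',\beta',\beta'')$ with
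$$\alpha=\alpha'+\alpha'',\quad\beta=\beta'+\beta'',\quad u=\alpha'+\beta',\quad v=\alpha''+\beta''.$$
Put $C_\lambda=\fM_{\alpha'}\times\fM_{\alpha''}\times\fM_{\beta'}\times\fM_{\beta''}$. The correspondences $A_\lambda=\fF_{\alpha',\alpha''}\times\fF_{\beta',\beta''}$ and $B_\lambda=\fF_{\alpha',\beta'}\times\fF_{\alpha'',\beta''}$ define a restriction functor and an induction functor of the quiver $Q\sqcup Q$,
$$\md(\fM_\alpha\times\fM_\beta)\xrightarrow{\ \DD_\lambda\ }\md(C_\lambda)\xrightarrow{\ \mm_\lambda\ }\md(\fM_u\times\fM_v).$$
Set $\bG_\lambda=\mm_\lambda\DD_\lambda\{\langle\alpha',\beta''\rangle\}$.

\begin{Prop}[\cite{FLX,BH}]\label{mackey}
The functor $\DD_{u,v}\mm_{\alpha,\beta}$ has a finite increasing filtration whose $m$-th graded piece is $\bigoplus_{|\beta''|=m}\bG_\lambda$.
\end{Prop}
\begin{proof}
By base change, this functor is pullback to $\mathfrak Z=\fF_{u,v}\times_{\fM_{u+v}}\fF_{\alpha,\beta}$ followed by $!$-pushforward. The stack $\mathfrak Z$ classifies triples $(V,U,W)$, with $U$ and $W$ of dimension vectors $v$ and $\beta$. Filter it by the open substacks $\dim(U\cap W)\le m$, where $\dim$ is the total dimension. The $m$-th stratum is the disjoint union of the stacks $Z_\lambda$ on which $U\cap W$ has dimension vector $\beta''$, for $|\beta''|=m$. Apply Lemma \ref{square} to $Z_\lambda$, with $V_1=W$.
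\end{proof}

Let $\tau$ denote the exchange of two factors. For $(u,v)=(\beta,\alpha)$, the open stratum $V=U\oplus W$ is $\fM_\alpha\times\fM_\beta$. It gives a morphism $\eta:\id\to\tau\DD_{\beta,\alpha}\mm_{\alpha,\beta}$. The following is Braden's theorem in the form given to it by Drinfeld and Gaitsgory (\cite{DG}). We include the deduction because we need to know the unit.

\begin{lemma}\label{second}
The morphism $\eta$ is the unit of an adjunction $\mm_{\alpha,\beta}\dashv\tau\DD_{\beta,\alpha}$.
\end{lemma}
\begin{proof}
We may assume $\beta\neq0$. Consider the diagram
$$\xymatrix@R=1.3pc{[E^0/M]\ar[r]\ar[d]&[F^+/M]\ar[r]\ar[d]&[F^+/P^+]\ar[d]\\
[F^-/M]\ar[r]\ar[d]&[E/M]\ar[r]\ar[d]&[E/P^+]\ar[d]\\
[F^-/P^-]\ar[r]&[E/P^-]\ar[r]&[E/G].}$$
Denote its outer sides by $\sigma_\pm:[E^0/M]\to[F^\pm/P^\pm]$ and $p_\pm:[F^\pm/P^\pm]\to[E/G]$. The map $\sigma_\pm$ is a section of $\kappa_\pm:[F^\pm/P^\pm]\to[E^0/M]$.

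In each square the upper left corner is open in the fibre product. So there is an exchange morphism between horizontal $*$-pullback and vertical $!$-pullback. For the upper left square it is invertible by \cite[Theorem 1]{Braden}, since all complexes are $T$-equivariant. For the other three it is invertible because two parallel sides are smooth. Hence $\sigma_+^*p_+^!\to\sigma_-^!p_-^*$ is invertible. This morphism is the mate of the morphism $\sigma_{-!}\sigma_+^*\to p_-^*p_{+!}$ which defines $\eta$. Therefore $g\mapsto\kappa_{-!}p_-^*(g)\circ\eta$ is the composite
\begin{align*}
\Hom(p_{+!}\kappa_+^*N,K)&=\Hom(N,\kappa_{+*}p_+^!K)\to\Hom(N,\sigma_+^*p_+^!K)\\
&\cong\Hom(N,\sigma_-^!p_-^*K)\to\Hom(N,\kappa_{-!}p_-^*K).
\end{align*}
It remains to see that $\kappa_{+*}\to\sigma_+^*$ and $\sigma_-^!\to\kappa_{-!}$ are invertible. We may replace $[F^\pm/P^\pm]$ by the bundle of affine spaces $[F^\pm/M]$ over it. The claim is then the contraction lemma for the vector bundle $F^\pm\to E^0$, whose fibres are scaled by $T$ (\cite{Braden}).
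\end{proof}

\section{The restriction of a pure perverse sheaf}

A \emph{decomposition} of $X\in\md(\mathfrak X)$ is an isomorphism $\bigoplus_j\pH^j(X)[-j]\to X$ over $k$ inducing the identity on perverse cohomology. A decomposition of $X\oplus X'$ gives one of $X$ by inclusion and projection. We use three standard facts about a pure perverse sheaf $K$ over $k$.
\begin{enumerate}
\item[(P1)] Let $f$ be projective, with a fixed relatively ample line bundle. Then $f_*K$ is pure and has a decomposition natural in $K$. This follows from the relative hard Lefschetz theorem (\cite[5.4.10]{BBD}) and Deligne's canonical splitting (\cite{De94}).
\item[(P2)] For complementary open and closed embeddings $j$ and $i$, there is a unique, hence natural, splitting $K=j_{!*}j^*K\oplus i_*K_0$ (\cite[5.3.11]{BBD}).
\item[(P3)] The Fourier-Deligne transform of $K$ on a vector bundle is pure and perverse (\cite[Chapter III]{KW}).
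\end{enumerate}
See \cite{KW} for the setting of $\iota$-weights. These facts hold on quotient stacks, since purity, perversity, the Lefschetz isomorphisms and the unique splitting in (P2) can be checked on a smooth atlas.

The restriction functor is not a proper pushforward. We shall turn it into restriction to the vertex of a cone by a partial Fourier transform. The cone is then treated by blowing up; compare the fundamental example of \cite{BL}.

\begin{Prop}\label{decomp}
Let $K$ be a pure perverse sheaf on $\fM_{\alpha+\beta}$. Then $\DD_{\alpha,\beta}K$ is pure and has a decomposition over $k$ which is natural in $K$.
\end{Prop}
\begin{proof}
We may assume $\beta\ne0$. Put $N=E^-\oplus(E^+)^*$ and $X=E^0\times N$. Let $i:[E^0/M]\to[X/M]$ be the zero section and $j:[X^\circ/M]\to[X/M]$ its complement.

Pull $K$ back along the smooth map $[E/M]\to[E/G]$ and shift it to be perverse. Apply the Fourier-Deligne transform, for a fixed nontrivial additive character, on the vector bundle $[E/M]\to[F^-/M]$ with fibre $E^+$. By (P3) we get a pure perverse sheaf $K'$ on $[X/M]$. The restriction of a Fourier transform to the zero section is a shift of the $!$-pushforward to the base. So by \eqref{lusztig}, $\DD_{\alpha,\beta}K$ is naturally a shift and twist of $i^*K'$. By (P2), it suffices to treat $i^*j_{!*}j^*K'$.

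The torus $T$ acts on all of $N$ with weight $-1$. Thus $X^\circ$ is a $T$-torsor over $Y=E^0\times\mathbb P(N)$, and $[X^\circ/M]=[Y/(M/T)]$. The blow-up $\tilde X$ of $X$ along $E^0$ is a line bundle over $Y$. The composite
$$\varphi:[\tilde X/M]\to[Y/M]\to[Y/(M/T)]=[X^\circ/M]$$
is smooth of relative dimension $0$, and is the identity on $[X^\circ/M]$. Hence $\tilde K=\varphi^*j^*K'$ is a pure perverse sheaf extending $j^*K'$.

Let $b:[\tilde X/M]\to[X/M]$ be the blow-down. By (P1), $\pH^0(b_*\tilde K)$ is a natural direct summand of $b_*\tilde K$. By (P2), $j_{!*}j^*K'$ is a natural direct summand of $\pH^0(b_*\tilde K)$. So $i^*j_{!*}j^*K'$ is a natural direct summand of
$$i^*b_*\tilde K=\varpi_*\bigl(\tilde K|_{[Y/M]}\bigr),\qquad\varpi:[Y/M]\to[E^0/M].$$
The complex $\tilde K|_{[Y/M]}$ is a smooth pullback of $j^*K'$, so it is a shift of a pure perverse sheaf. Applying (P1) to the projective bundle $\varpi$ finishes the proof.
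\end{proof}

The purity in Proposition \ref{decomp}, and hence the decomposition over $\bar k$, is due to Braden (\cite{Braden}).

\begin{remark}\label{conj}
We do not claim that $\pH^j(\DD_{\alpha,\beta}K)$ is semisimple over $k$ when $K$ is simple. Let $Q$ have $n$ arrows $1\to2$, so that $\mathbb E_{(1,1)}=\mathbb A^n$. Let $K$ be the intersection complex of the cone over a smooth geometrically connected projective variety $Y\subset\mathbb P^{n-1}$. Then $\DD_{(0,1),(1,0)}K$ is the stalk of $K$ at $0$, which is the primitive cohomology of $Y_{\bar k}$. Its semisimplicity would imply that Frobenius is semisimple on $H^*(Y_{\bar k},\Lambda)$.
\end{remark}

\section{The Green formula over the finite field}

Fix $\alpha+\beta=u+v$. If $v=0$, then $\mathcal N$ has one element and \eqref{green} is trivial. So we assume $v\ne0$.

Let $T=\{(1,z)\}\subset G_u\times G_v$. The same torus is central in the groups presenting $B_\lambda$ and $C_\lambda$; in the latter it is $\{(1,z,1,z)\}$. In each of the three presentations $\mathfrak X=[E/H]$ it acts trivially on $E$. So there is a $T$-gerbe
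$$\rho:\mathfrak X=[E/H]\to\overline{\mathfrak X}=[E/(H/T)].$$
A \emph{descent} of a complex on $\mathfrak X$ is an isomorphism with some $\rho^*X$. A morphism $\rho^*X\to\rho^*Y$ is \emph{constant} if it has the form $\rho^*f$.

For a tautological representation $U$, write $\det U=\bigotimes_i\det U_i$. On $\fM_u\times\fM_v$, with $U$ the second factor, put
$$\xi=|v|^{-1}c_1(\det U)\in H^2(\fM_u\times\fM_v,\Lambda(1)).$$

\begin{lemma}\label{poly}
\begin{enumerate}
\item Every perverse sheaf on $\mathfrak X$ has a descent, natural in the sheaf.
\item Let $\mathfrak X=\fM_u\times\fM_v$ and $X,Y\in\md(\overline{\mathfrak X})$. Every morphism $\rho^*X\to\rho^*Y$ is uniquely a finite sum $\sum_{j\ge0}\xi^j\rho^*f_j$ with $f_j:X\to Y\{-j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a connected group, equivariant perverse sheaves form the full subcategory of perverse sheaves on $E$ whose pullbacks by the action and by the projection are isomorphic. The map $H\times E\to(H/T)\times E$ is smooth with geometrically connected fibres. So pullback along it is fully faithful on perverse sheaves (\cite[4.2.5]{BBD}), and the subcategories for $H$ and $H/T$ coincide.

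(2) Over the atlas $E\to\overline{\mathfrak X}$, the map $\rho$ becomes $E\times BT\to E$, and $\xi$ becomes the standard generator of the cohomology of $BT$. Hence the powers of $\xi$ give an isomorphism $\bigoplus_{j\ge0}Y\{-j\}\to\rho_*\rho^*Y$. Apply $\Hom(X,-)$. Only finitely many terms contribute, because $X$ and $Y$ are bounded.
\end{proof}

The next lemma follows the pattern of Deligne's splitting argument (\cite{De94}), with distinct eigenvalues in place of the Lefschetz property. The normalization by a degree bound in an equivariant parameter is analogous to that of stable envelopes (\cite{MO}).

\begin{lemma}\label{split}
Let
$$\rho^*X'\xrightarrow{\ i\ }R\longrightarrow\rho^*X''\xrightarrow{\ \partial\ }\rho^*X'[1]$$
be a distinguished triangle on $\fM_u\times\fM_v$, and $(c',c,c'')$ a morphism from it to its twist by $\{1\}$. Suppose that
$$c'=\xi\rho^*a+n',\qquad c''=m\xi+n'',$$
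where $n',n''$ are constant, $m\in\mathbb Z$, and $a-m\in\operatorname{End}(X')$ is invertible. Then there is a unique section $s:\rho^*X''\to R$ such that $cs-sc''=i\circ o$ with $o$ constant. These sections commute with every morphism of such triangles which commutes with $(c',c,c'')$ and is constant on the outer terms.
\end{lemma}
\begin{proof}
For $f:\rho^*X''\to\rho^*X'[r]$ put $Df=c'f-fc''$. By Lemma \ref{poly}, $f$ is a polynomial in $\xi$. If its leading term is $\xi^j\rho^*f_j$, then that of $Df$ is $\xi^{j+1}\rho^*((a-m)f_j)$. So $Df$ is constant only for $f=0$. Moreover, by descending induction on the degree, every morphism $\rho^*X''\to\rho^*X'\{1\}$ is the sum of some $Df$ and a constant.

By hypothesis $D\partial=0$. Hence $\partial=0$, and a section $s$ exists. There is a unique $o(s)$ with $cs-sc''=i\circ o(s)$. The other sections are $s+if$, and $o(s+if)=o(s)+Df$. So exactly one section has constant $o(s)$.

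Let $(g',g,g'')$ be a morphism as in the statement, and $s_1,s_2$ the two normalized sections. Write $gs_1-s_2g''=if$. Then $c'f-fc''=g'o(s_1)-o(s_2)g''$ is constant. The same leading term argument gives $f=0$.
\end{proof}

\begin{theorem}\label{criterion}
Let $K\in\md(\fM_\alpha\times\fM_\beta)$ be any complex, and suppose that a descent of $\DD_\lambda K$ is given for each $\lambda\in\mathcal N$. Then the filtration of Proposition \ref{mackey} has a canonical splitting over $k$,
$$\DD_{u,v}\mm_{\alpha,\beta}K\cong\bigoplus_{\lambda\in\mathcal N}\bG_\lambda K.$$
It is natural for all morphisms $g$ such that every $\DD_\lambda g$ is constant.
\end{theorem}
\begin{proof}
Let $R_0\to R_1\to\cdots$ be the filtration. Cup product with the class $c=c_1(\det W)$ on $\mathfrak Z$ gives compatible morphisms $R_m\to R_m\{1\}$. We first compute them on the graded pieces.

Since $T$ acts trivially on the Grassmannians, there is a commutative diagram with cartesian right square
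$$\xymatrix@R=1.4pc{C_\lambda\ar[d]_\rho&B_\lambda\ar[l]\ar[r]\ar[d]_\rho&\fM_u\times\fM_v\ar[d]^\rho\\
\overline{C_\lambda}&\overline{B_\lambda}\ar[l]\ar[r]&\overline{\fM_u\times\fM_v}.}$$
So the descent of $\DD_\lambda K$ induces a descent of $\bG_\lambda K$. On $Z_\lambda$ we have
$$\det W=\det(U\cap W)\otimes\det(W/(U\cap W)).$$
This is pulled back from a line bundle on $B_\lambda$ of $T$-weight $|\beta''|$. The $T$-weight of $\det U$ is $|v|$. Thus $(\det W)^{|v|}\otimes(\det U)^{-|\beta''|}$ comes from $\overline{B_\lambda}$, and so does the class $c-|\beta''|\xi$. By the projection formula and base change, $c$ acts on $\bG_\lambda K$ as $|\beta''|\xi$ plus a constant. On the $m$-th graded piece it is therefore $m\xi$ plus a constant.

We now construct by induction a splitting $R_m\cong\bigoplus_{j\le m}\gr_jR$ in which
$$c=\xi\cdot\operatorname{diag}(0,1,\dots,m)+\text{constant}.$$
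For $m=0$ there is nothing to do. Given the splitting of $R_{m-1}$, apply Lemma \ref{split} to $R_{m-1}\to R_m\to\gr_mR$ with $a=\operatorname{diag}(0,\dots,m-1)$. Here $a-m$ is invertible since $\Lambda$ has characteristic $0$. The resulting section splits $R_m$, and the new off-diagonal entry of $c$ is the constant $o$.

Finally, $g$ induces constant morphisms on the graded pieces. If it is diagonal on $R_{m-1}$, then it is constant there, and Lemma \ref{split} shows that it is diagonal on $R_m$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $Q$ be a finite quiver and $\alpha+\beta=u+v$. For every pure perverse sheaf $K$ on $\fM_\alpha\times\fM_\beta$ there is an isomorphism over $\mathbb F_q$, natural in $K$,
$$\DD_{u,v}\mm_{\alpha,\beta}(K)\cong\bigoplus_{\lambda\in\mathcal N}\mm_\lambda\DD_\lambda(K)[2\langle\alpha',\beta''\rangle](\langle\alpha',\beta''\rangle).$$
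\end{theorem}
\begin{proof}
By Proposition \ref{decomp} for $Q\sqcup Q$, each $\DD_\lambda K$ is naturally a direct sum of shifted perverse sheaves. By Lemma \ref{poly}(1) it has a natural descent. Apply Theorem \ref{criterion}.
\end{proof}

A simple $\iota$-mixed perverse Weil sheaf is pure. It is defined over $k$ after multiplying its Frobenius by a scalar (\cite[1.3.14]{De80}), and this operation commutes with all our functors. Hence \cite[Theorem 4.8]{XXZ} holds as an isomorphism of Weil complexes.

Together with (P1) and Proposition \ref{decomp}, the theorem gives the following statement, which allows the formula to be iterated.

\begin{Cor}
Finite direct sums of shifts of pure perverse sheaves over $k$ are stable under $\boxtimes$, $\mm$ and $\DD$, and they satisfy \eqref{green} over $k$. In particular, the Green formula holds in their split Grothendieck groups, which distinguish the Jordan blocks of Frobenius.
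\end{Cor}

Neither hypothesis on $K$ in Theorem \ref{main1} can be omitted.

\begin{example}[A pure complex]\label{ex1}
Let $Q$ have one vertex and no arrows, and let $\alpha=\beta=u=v=1$. Choose $0\ne\vartheta\in H^1(\operatorname{Spec}k,\Lambda)$. The cone of $\vartheta:\Lambda[-1]\to\Lambda$ is a unipotent Jordan block of size two. Let $K_1$ be the cone of $\vartheta c_1:\Lambda\{-1\}[-1]\to\Lambda$ on $\fM_1=B\mathbb G_m$. It is pure of weight $0$. Take $K=K_1\boxtimes\Lambda$.

The right side of \eqref{green} is $K\{1\}\oplus\tau K$. As $c_1$ vanishes on the point, its stalk is a direct sum of complexes $\Lambda\{j\}$. The stalk of the left side is, up to the twist $\{1\}$, the cone of $\vartheta c_1(\mathcal O(1))$ acting on $R\Gamma(\mathbb P^1_{\bar k},\Lambda)=\Lambda\oplus\Lambda\{-1\}$. This has a shifted and twisted Jordan block of size two as a direct summand. So the two sides are not isomorphic as Weil complexes.
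\end{example}

\begin{example}[A mixed perverse sheaf]
Let $Q$ be $1\to2$, with $\alpha=v=(1,1)$ and $\beta=u=(1,0)$. Take $K=\Lambda_{\mathbb A^1\setminus0}\boxtimes\Lambda$, which is perverse up to shift. Then $\mm_{\alpha,\beta}K=\Lambda_{\mathbb A^2\setminus0}$ on $\mathbb E_{(2,1)}=\mathbb A^2$. By \eqref{lusztig}, $\DD_{u,v}=\pr_!\{1\}$ for a linear projection $\pr:\mathbb A^2\to\mathbb A^1$. The two strata correspond to $\pr\ne0$ and $\pr=0$. So $\mathcal H^0$ of the left side of \eqref{green} is $\Lambda_{\mathbb A^1}$, while that of the right side is $\Lambda_{\mathbb A^1\setminus0}\oplus\Lambda_{\{0\}}$. The formula fails even over $\bar k$.
\end{example}

\section{The categorification of the antipode}

Put $\fM(n)=\coprod_{|\alpha|=n}\fM_\alpha$. Fix $n\ge1$ and $\Sigma=\{1,\dots,n-1\}$. A subset $I\subset\Sigma$ cuts $[0,n]$ into blocks $[a,a']$. Let $\fM_I$ be the product of the $\fM(a'-a)$, with the highest block first. For $I\subset J$, let $\fF^I_J$ classify a point of $\fM_I$ together with a flag of subrepresentations in each factor, of the total dimensions prescribed by $J$. For example, $\fF^\emptyset_J$ classifies flags $(V_j)_{j\in J}$ in $V$ with $\dim V_j=j$. We have
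$$\fM_J\xleftarrow{\ \kappa^I_J\ }\fF^I_J\xrightarrow{\ p^I_J\ }\fM_I,$$
with $p^I_J$ projective and $\kappa^I_J$ an affine fibration. We fix $I$ and omit it as a superscript. Put $\mm_J=p_{J*}\kappa_J^*$ and $\rr_J=\kappa_{J\sharp}p_J^*$. For $J\subset J'$ there is a diagram with cartesian square and $hg=\kappa_{J'}$:
\begin{equation}\label{flags}
\vcenter{\xymatrix@R=1.4pc{\fF_{J'}\ar[r]^g\ar[d]_\pi&\fF^J_{J'}\ar[r]^h\ar[d]&\fM_{J'}\\
\fF_J\ar[r]^{\kappa_J}&\fM_J.}}
\end{equation}

Call $X\in\md(\fF_J)$ \emph{local} if it lies in the image of $\kappa_J^*$, and \emph{null} if $\kappa_{J!}X=0$. The functor $L_J=\kappa_J^*\kappa_{J\sharp}$ is left adjoint to the inclusion of the local objects. A morphism $X\to X'$ with local target and null fibre identifies $X'$ with $L_JX$. By base change in \eqref{flags}, $\pi_*$ preserves local objects and $\pi^*$ preserves null objects.

We now arrange the functors $\mm_J\rr_J$ in a coherent cube. Let $\mathcal C$ be the cocartesian fibration over the poset $\{J\supset I\}$ with fibres $\md(\fF_J)$ and transition functors $\pi^*$. A \emph{system} on $\fF_\bullet$ is a section of $\mathcal C$, that is, a family $X_J$ with coherent morphisms $\pi^*X_J\to X_{J'}$. Systems on other diagrams of stacks are defined in the same way. Pullback, pushforward and tensor product of systems are computed termwise.

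For $X$ over $J$ and a local $X'$ over $J'\supset J$, we have
$$\Map_{\mathcal C}(X,X')=\Map(X,\pi_*X')=\Map(L_JX,\pi_*X')=\Map_{\mathcal C}(L_JX,X').$$
By \cite[Proposition 5.2.7.8]{HTT}, the $L_J$ assemble to a localization functor $L$ of $\mathcal C$. It acts on systems by composition. For $K\in\md(\fM_I)$ define
$$\bC_I(K)=p_{\bullet*}Lp_\bullet^*K,\qquad \bS_I(K)=\operatorname{tfib}\bC_I(K)\,[-|I|-1].$$
Here $\bC_I(K)$ is a cube in $\md(\fM_I)$ with vertices $\mm_J\rr_JK$. Its total fibre $\operatorname{tfib}$ is obtained by taking fibres in all directions, in any order. Thus $\bS_I$ is an iterated extension of the functors $\mm_J\rr_J[-|J|-1]$, with $\id[-|I|-1]$ as the last quotient.

The \emph{antipode functor} is $\bS=\bS_\emptyset$. It preserves each $\md(\fM_\gamma)$. We write $\bS\ho\bS$ for $\bS_{\{b\}}$. We write $\bS\ho1$ and $1\ho\bS$ for the total fibres, shifted by $[-1]$, of the faces $\min J=b$ and $\max J=b$ of $\bC_{\{b\}}$. These faces use flags in only one factor. On a factor $\fM_0=\operatorname{Spec}k$ we let $\bS$ be the identity.

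An external product of local objects is local, and an external product with a null object is null. So $L$ commutes with external products of systems, and
\begin{equation}\label{kunneth}
(\bS\ho\bS)(K_1\boxtimes K_2)\cong\bS K_1\boxtimes\bS K_2.
\end{equation}

Now fix $b\in\Sigma\setminus I$ and put $I'=I\cup\{b\}$. Write $p,\kappa,\mm,\rr$ for $p_{I'},\kappa_{I'},\mm_{I'},\rr_{I'}$. For $J\supset I'$, let $\pi_J:\fF_J\to\fF_{I'}$ and $g_J:\fF_J\to\fF^{I'}_J$ be as in \eqref{flags}.

\begin{lemma}\label{face}
For $X\in\md(\fF_{I'})$ there is a natural isomorphism of cubes
$$\pi_{\bullet*}L\pi_\bullet^*X\cong\kappa^*\bC_{I'}(\kappa_\sharp X).$$
\end{lemma}
\begin{proof}
Consider the morphisms of systems
$$\pi_\bullet^*X\to\pi_\bullet^*\kappa^*\kappa_\sharp X=g_\bullet^*(p^{I'}_\bullet)^*\kappa_\sharp X\to g_\bullet^*L(p^{I'}_\bullet)^*\kappa_\sharp X.$$
Both have null fibres, and the last system is local. So it is $L\pi_\bullet^*X$. Apply $\pi_{\bullet*}$ and proper base change.
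\end{proof}

Taking $X=p^*K$, we see that the face $b\in J$ of $\bC_I(K)$ is $\mm\bC_{I'}(\rr K)$. Extended by zero, this face maps to $\bC_I(K)$. On total fibres we get
$$\epsilon:\mm\,\bS_{I'}\,\rr\to\bS_I.$$

Let $[a,a']$ be the block of $I$ containing $b$, and put $\bar b=a+a'-b$. Identify $\fM_{I\cup\{\bar b\}}$ with $\fM_{I'}$ by exchanging two factors. Write $\bar\fF,\bar p,\bar\kappa$ for the correspondence attached to $I\cup\{\bar b\}$. Lemma \ref{second}, for a disjoint union of copies of $Q$, gives adjunctions
$$\mathbf l\dashv\rr\dashv\mm\dashv\bar\DD,\qquad \mathbf lN=\bar p_*\bar\kappa^*(N\{-d\}),\quad\bar\DD=\bar\kappa_!\bar p^*,$$
where $d$ is the relative dimension of $\kappa$. The units $\eta':\id\to\rr\mathbf l$ and $\eta:\id\to\bar\DD\mm$ both come from the open stratum. The morphism $\epsilon$ has two mates:
\begin{align*}
\theta&:\ \bS_{I'}\rr\xrightarrow{\ \eta\ }\bar\DD\mm\bS_{I'}\rr\xrightarrow{\ \epsilon\ }\bar\DD\bS_I,\\
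\phi&:\ \mm\bS_{I'}\xrightarrow{\ \eta'\ }\mm\bS_{I'}\rr\mathbf l\xrightarrow{\ \epsilon\ }\bS_I\mathbf l.
\end{align*}

\begin{Prop}\label{mates}
The morphisms $\theta$ and $\phi$ are isomorphisms.
\end{Prop}
\begin{proof}
We write the proof for $I=\emptyset$. For general $I$, the subrepresentation $U$ and the function $w$ below belong to the block containing $b$. The flags in the other blocks are carried along, and Lemma \ref{square} is applied to them with $U=0$. Nothing else changes.

\emph{Step 1: a filtration compatible with all $J$.}
Let $Z_J=\fF_J\times_{\fM(n)}\bar\fF$, with its proper projections $x_J:Z_J\to\fF_J$ and $y_J:Z_J\to\bar\fF$. A point $z$ of $Z_J$ is a triple $(V,U,(V_j)_{j\in J})$ with $\dim U=n-b$. Put $V_0=0$ and $V_n=V$.

Let $\Omega$ be the set of functions $w:\{0,\dots,n\}\to\mathbb N$ with $w(0)=0$, $w(n)=n-b$ and all steps $w(j)-w(j-1)$ in $\{0,1\}$. Order it pointwise. Let $w_z$ be the largest element of $\Omega$ with $w_z(j)=\dim(U\cap V_j)$ for $j\in J$. On a block $[a,a']$ of $J$ it is
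$$w_z(j)=\min\{\dim(U\cap V_a)+j-a,\ \dim(U\cap V_{a'})\},$$
so within each block the steps $1$ come before the steps $0$. The function $z\mapsto w_z$ is upper semicontinuous. Moreover $w_{z'}\le w_{\pi z'}$ for the forgetful map $\pi:Z_{J'}\to Z_J$.

For a downward closed $\Omega'\subset\Omega$, the sets $O_J=\{z\mid w_z\in\Omega'\}$ are therefore open, and $\pi^{-1}O_J\subset O_{J'}$. So the sheaves $\Lambda_{O_J}$ form a subsystem of the constant system on $Z_\bullet$. A total order refining that of $\Omega$ now filters the constant system. The graded pieces are the systems $\Lambda^w$ with
$$\Lambda^w_J=\Lambda_{Z^w_J},\qquad Z^w_J=\{z\in Z_J\mid w_z=w\}.$$

The least element is $w_0(j)=\max(0,j-b)$, so $\Lambda^{w_0}$ is a subsystem. The stratum $Z_J^{w_0}$ is empty if $b\notin J$. If $b\in J$, it is the preimage of the open stratum $V=U\oplus V_b$ of $Z_{\{b\}}$.

\emph{Step 2: the strata with $w\ne w_0$.}
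For such a $w$, choose $e\in\Sigma$ with $w(e)-w(e-1)=1$ and $w(e+1)=w(e)$. Let $e\notin J$ and $J'=J\cup\{e\}$, and let $[a,a']$ be the block of $J$ containing $e$.

If $Z^w_J$ or $Z^w_{J'}$ is nonempty, then all steps of $w$ are $1$ on $[a,e]$ and $0$ on $[e,a']$. In that case the only possible choice of $V_e$ is $V_a+(U\cap V_{a'})$, and this choice has the required dimensions. Hence $\pi$ restricts to an isomorphism $Z^w_{J'}\to Z^w_J$, and the structure morphism
\begin{equation}\label{edge}
\Lambda^w_J\to\pi_*\Lambda^w_{J'}
\end{equation}
is an isomorphism.

Put $Z=Z^w_{J'}=Z^w_J$. Let $A,B,C$ be the stacks of Lemma \ref{square} for the flag indexed by $J$, taken over all dimension vectors. The factor of $A$ belonging to $[a,a']$ classifies the pair $V_e/V_a\subset V_{a'}/V_a$. Let $A'$ be obtained by replacing this factor with $\fM(a'-e)\times\fM(e-a)$. We get a commutative diagram whose right square is cartesian:
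\begin{equation}\label{key}
\vcenter{\xymatrix@R=1.4pc{Z\ar[r]\ar[d]_{x_{J'}}&A\ar[r]\ar[d]&A'\ar[r]\ar[d]&C\\
\fF_{J'}\ar[r]^g&\fF^J_{J'}\ar[r]^h&\fM_{J'}.}}
\end{equation}
Also, the map $\bar\kappa y_{J'}$ on $Z$ factors through $B$.

\emph{Step 3: the morphism $\theta$.}
Put $P=Lp_\bullet^*K$. By base change, $\bar\DD\bC_\emptyset(K)=\bar\kappa_!y_{\bullet*}x_\bullet^*P$. This cube is filtered with graded pieces
$$\bar\kappa_!y_{\bullet*}(\Lambda^w\otimes x_\bullet^*P).$$
The piece $w_0$ vanishes off the face $b\in J$. On this face, base change, the projection formula and Lemma \ref{face} identify it with
$$\bar\kappa_!y_{\{b\}*}\bigl(\Lambda^{w_0}_{\{b\}}\otimes x_{\{b\}}^*\kappa^*\bC_{\{b\}}(\rr K)\bigr)=\bC_{\{b\}}(\rr K).$$
Its morphism to $\bar\DD\mm\bC_{\{b\}}(\rr K)$ is $\eta$. So the inclusion of this piece induces $\theta_K$ on shifted total fibres. It suffices to show that, for $w\ne w_0$, all edges in direction $e$ of the piece $w$ are isomorphisms.

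Let $N$ be the fibre of $\pi^*P_J\to P_{J'}$. By \eqref{edge} and the projection formula, the fibre of the edge $J\to J'$ is the $!$-pushforward of $N|_Z$ along $\bar\kappa y_{J'}$.

The morphisms from $p_{J'}^*K$ to $\pi^*P_J$ and to $P_{J'}$ have null fibres, so $N$ is null. Both $\pi^*P_J$ and $P_{J'}$ lie in the image of the fully faithful functor $g^*$. Therefore $N=g^*N_0$ with $h_!N_0=0$. By base change in \eqref{key}, the $!$-pushforward of $N_0|_A$ to $A'$ is zero, and hence so is its $!$-pushforward to $C$. By Lemma \ref{square}, the $!$-pushforward of $N|_Z$ to $B$ is zero. Since $\bar\kappa y_{J'}$ factors through $B$, the edge is an isomorphism.

\emph{Step 4: the morphism $\phi$.}
Let $K=\mathbf lN$. By base change, $p_\bullet^*K$ is filtered with graded pieces
$$X^w=x_{\bullet*}\bigl(\Lambda^w\otimes y_\bullet^*\bar\kappa^*(N\{-d\})\bigr).$$
So $\bC_\emptyset(K)$ is filtered with graded pieces $p_{\bullet*}LX^w$.

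The system $X^{w_0}$ vanishes off the face $b\in J$. On this face it is $\pi_\bullet^*X$, where $X=X^{w_0}_{\{b\}}$. The morphism $\kappa_\sharp X\to\kappa_\sharp p^*K$ is $\eta':N\to\rr\mathbf lN$. By the naturality in Lemma \ref{face}, the inclusion of the piece $w_0$ induces $\phi_N$ on shifted total fibres. Again it suffices to treat the edges in direction $e$ for $w\neq w_0$.

By \eqref{edge}, $X^w_J\cong\pi_*X^w_{J'}$. The complex $g_!X^w_{J'}$ is the $!$-pushforward along $Z\to A\to\fF^J_{J'}$ of a complex pulled back from $B$. By Lemma \ref{square}, the intermediate complex on $A$ is pulled back from $C$, and so from $A'$. By base change in \eqref{key}, $g_!X^w_{J'}$ lies in the image of $h^*$.

Let $N'$ be the fibre of $X^w_{J'}\to L_{J'}X^w_{J'}$. Then $g_!N'$ lies in the image of $h^*$ and is killed by $h_!$. Hence $g_!N'=0$. By \eqref{flags}, $\pi_*N'$ is null. Thus $X^w_J\to\pi_*L_{J'}X^w_{J'}$ has null fibre and local target, and
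$$L_JX^w_J\to\pi_*L_{J'}X^w_{J'}$$
is an isomorphism. Applying $p_{J*}$ gives the required edge.
\end{proof}

\begin{Prop}\label{equiv}
For every $I$, the functor $\bS_I$ is an autoequivalence of $\md(\fM_I)$.
\end{Prop}
\begin{proof}
We use descending induction on $I$. The functor $\bS_\Sigma$ is a shift. Assume that $\bS_{I'}$ is an equivalence for all $I'=I\cup\{b\}$. We show that the map
\begin{equation}\label{hom}
\Hom(X,K)\to\Hom(\bS_IX,\bS_IK)
\end{equation}
is bijective for all $K$ and for two kinds of objects $X$.

First let $X=\mathbf lN$ for some $b$. Let $g:\mathbf lN\to K$ correspond to $f:N\to\rr K$. By naturality of $\epsilon$,
$$\bS_I(g)\circ\phi_N=\epsilon_K\circ\mm\bS_{I'}(f).$$
Under $\mm\dashv\bar\DD$, this morphism corresponds to $\theta_K\circ\bS_{I'}(f)$. Since $\phi$ and $\theta$ are invertible and $\bS_{I'}$ is fully faithful, \eqref{hom} is bijective.

Next let $X$ be \emph{cuspidal}, which means that $\rr_{I\cup\{b\}}X=0$ for all $b\notin I$. Since $\pi^*$ preserves null objects, $\rr_JX=0$ for all $J\ne I$. Equivalently, $\Hom(X,\mm_J(-))=0$ for these $J$. Let $\nu:\bS_I\to\id[-|I|-1]$ be the projection. Then $\nu_X$ is invertible, and composition with $\nu_K$ is bijective on morphisms out of $\bS_IX$. The naturality of $\nu$ shows that \eqref{hom} is bijective.

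Each $\mm_J$ is a composite of two-step induction functors. So $\mm_J\rr_J$ has a right adjoint by Lemma \ref{second}. Functors with a right adjoint are stable under shifts and cones, so $\bS_I$ has a right adjoint $\mathbf R$.

Let $Y$ be the cone of the unit $K\to\mathbf R\bS_IK$. By the first case, $\Hom(N,\rr Y)=\Hom(\mathbf lN,Y)=0$ for all $b$ and $N$. So $Y$ is cuspidal. By the second case, $\Hom(Y,Y)=0$. Hence $\bS_I$ is fully faithful.

The cone $Y'$ of the counit $\bS_I\mathbf RK\to K$ is then right orthogonal to the image of $\bS_I$. By $\phi$ and the induction hypothesis, this image contains every $\mm N$. So $\bar\DD Y'=0$ for every $b$. As $b\mapsto\bar b$ permutes $\Sigma\setminus I$, the object $Y'$ is cuspidal. But then $Y'$ itself lies in the image of $\bS_I$, and so $Y'=0$.
\end{proof}

We obtain the second main result.

\begin{theorem}\label{main2}
Let $Q$ be a finite quiver. The antipode functor has the following properties on the whole derived categories.
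\begin{enumerate}
\item $\bS$ is an autoequivalence of $\md(\fM_\gamma)$ for every $\gamma$.
\item $\bS\,\mm_{\alpha,\beta}\cong\mm_{\beta,\alpha}(\bS\ho\bS)\tau\{-\langle\beta,\alpha\rangle\}$. In particular,
$$\bS(K_1*K_2)\cong\bS(K_2)*\bS(K_1)\{-\langle\beta,\alpha\rangle\},$$
naturally in $K_1\in\md(\fM_\alpha)$ and $K_2\in\md(\fM_\beta)$.
\item $\DD_{\alpha,\beta}\,\bS\cong\tau(\bS\ho\bS)\DD_{\beta,\alpha}\{-\langle\beta,\alpha\rangle\}$.
\item For $\gamma\ne0$, the zero endofunctor of $\md(\fM_\gamma)$ has a finite filtration with graded pieces $\mm_{\alpha,\beta}(\bS\ho1)\rr_{\alpha,\beta}$, one for each decomposition $\gamma=\alpha+\beta$. The same holds with $1\ho\bS$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{equiv}. Parts (2) and (3) are trivial if $\alpha$ or $\beta$ is zero. Otherwise take $I=\emptyset$, $b=|\alpha|$, and the component $\fM_\beta\times\fM_\alpha$ of $\fM_{\{b\}}$, on which $d=-\langle\beta,\alpha\rangle$. Then $\phi$ and \eqref{kunneth} give (2), and $\theta$ gives (3).

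For (4), filter $\bC_\emptyset$ by the upward closed sets $\{J\ne\emptyset\mid\min J\le b\}$, followed by the whole cube. By Lemma \ref{face}, the face $\min J=b$ contributes
$$\bigoplus_{|\beta|=b}\mm_{\alpha,\beta}(\bS\ho1)\rr_{\alpha,\beta}$$
to $\bS[1]=\operatorname{tfib}\bC_\emptyset$. The vertex $J=\emptyset$ contributes the identity, which is the term $\alpha=0$. The remaining term $\beta=0$ is $\bS$, and the triangle $\bS\to0\to\bS[1]$ completes the filtration. For $1\ho\bS$, use $\max J$.
\end{proof}

\begin{remark}\label{general}
Section 2 and this section use no weights. Theorem \ref{main2} therefore holds, with the same proof, over $\bar k$. It also holds with coefficients in a finite field of characteristic $l$, using \cite{Richarz} for Braden's theorem. We make no claim about higher coherences among the isomorphisms (2) and (3).
\end{remark}

\section{Return to Hall algebras and the canonical basis}

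Let $\chi_K$ be the trace function of $K\in\md(\fM_\gamma)$, with $\gamma\neq0$. The filtration of $\bS$ by the vertices of its cube gives
$$\chi_{\bS K}=\sum_{r\ge1}(-1)^r\sum_{\substack{\alpha_1+\dots+\alpha_r=\gamma\\ \alpha_i\ne0}}q^{\sum_{i<j}\langle\alpha_i,\alpha_j\rangle}\,\underline m_{\alpha_1,\dots,\alpha_r}\delta_{\alpha_1,\dots,\alpha_r}(\chi_K).$$
This is the antipode $\sigma^t$ of \cite[Section 3]{XXZ}. Thus parts (2)--(4) of Theorem \ref{main2} lift the antipode identities of \cite[Theorem 4.18]{XXZ} from classes to functors.

The twists in (2) and (3) account for the braiding, which is not displayed in \cite{XXZ}. They are needed already for one vertex and no arrows: there $\sigma^t(x)=-x$ and $\sigma^t(x*x)=q\,x*x$ for the generator $x$.

Finally, we work over $\bar k$ and assume that $Q$ has no loops. Let $\mathcal L_i$ be the constant sheaf on $\fM_i$ for $i\in Q_0$. Lusztig's canonical basis consists of the simple perverse sheaves which occur, up to shift, as summands of the semisimple complexes $\mathcal L_{i_1}*\dots*\mathcal L_{i_n}$ (\cite{Lu2}).

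\begin{Cor}
There is an isomorphism
$$\bS(\mathcal L_{i_1}*\dots*\mathcal L_{i_n})\cong\mathcal L_{i_n}*\dots*\mathcal L_{i_1}\,[-n]\{-\textstyle\sum_{a<b}\langle i_b,i_a\rangle\},$$
and $\bS$ permutes Lusztig's simple perverse sheaves up to shift.
\end{Cor}
\begin{proof}
We have $\bS\mathcal L_i=\mathcal L_i[-1]$, so the isomorphism follows from Theorem \ref{main2}(2). An equivalence induces a bijection between the indecomposable summands of an object and those of its image.
\end{proof}

The stability of the canonical basis under reversal of products is known (\cite{Lu2}). The corollary shows that it is induced by an autoequivalence of the whole derived category.

\end{document}
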